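\documentclass{amsart}

\usepackage{amssymb,mathtools,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\usepackage[margin=1in]{geometry}

\numberwithin{equation}{section}
\renewcommand{\theenumi}{\roman{enumi}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\NS}{NS}
\DeclareMathOperator{\Fu}{Fu}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\calE}{\mathcal{E}}
\newcommand{\calH}{\mathcal{H}}
\newcommand{\calL}{\mathcal{L}}
\newcommand{\calM}{\mathcal{M}}
\newcommand{\calN}{\mathcal{N}}
\newcommand{\calO}{\mathcal{O}}

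\title[Fujita Numbers of Smooth Fibrations]{Counterexamples to the K\"uronya--Mustopa Conjecture on Fujita Numbers of Smooth Fibrations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
K\"uronya and Mustopa conjectured that the Fujita numbers of a smooth fibration $\pi:X\to Y$ satisfy $f_X\leq f_\pi f_Y$. We prove that $f_X$ can be arbitrarily large when $f_\pi=f_Y=1$, both for varieties with numerically trivial canonical bundle and for varieties with ample canonical bundle. The conjecture also fails for $\PP^1$-bundles and for a product of two abelian surfaces.
\end{abstract}

\maketitle

\section{Introduction}

This note shows that the Fujita number of the total space of a smooth fibration is not bounded by any function of the Fujita numbers of the base and the fibres. This disproves a conjecture of K\"uronya and Mustopa.

The \textbf{Fujita number} $f_X$ of a smooth complex projective variety $X$ is the least integer $m_0\geq 1$ such that $\omega_X\otimes\calL^{\otimes m}$ is globally generated for every ample line bundle $\calL$ and every $m\geq m_0$. A \textbf{smooth fibration} is a smooth surjective morphism $\pi:X\to Y$ with connected fibres, and $f_\pi$ denotes the largest Fujita number of a fibre.

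\begin{conjecture}[{K\"uronya--Mustopa \cite[Conjecture 5.8]{KM}}]\label{conj:KM}
Every smooth fibration $\pi:X\to Y$ of smooth projective varieties over $\CC$ satisfies
\[
f_X\leq f_\pi\cdot f_Y.
\]
\end{conjecture}

Fujita's freeness conjecture \cite{Fuj87} is the inequality $f_X\leq\dim X+1$, and a proof of it has recently been announced \cite{OAI}. That bound is often far from the truth. For instance, $f_X\leq 2$ for abelian varieties of every dimension, by a theorem of Lefschetz. Conjecture~\ref{conj:KM} would allow such dimension-free bounds to be passed along fibrations. The evidence given in \cite{KM} includes surfaces, products of varieties without nontrivial correspondences, and a theorem on the Albanese fibration of a variety with numerically trivial canonical bundle.

\medskip

The closest earlier results are due to Chen, K\"uronya, Mustopa, and Stix. They compute the convex Fujita number of a product whose factors have Picard varieties with no common isogeny factor \cite[Proposition 2.7]{CKMS1}. They also prove that $f_{\PP(\calE)}\leq n+1$ for a vector bundle $\calE$ of rank $n$ on a curve \cite{CKMS2}, which gives Conjecture~\ref{conj:KM} for these fibrations. Calabi--Yau manifolds with large Fujita number already appear in \cite[\S5]{KM}.

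Our constructions combine several known tools. These are Mumford's commutator pairing \cite{Mum66}, Godeaux--Serre varieties \cite{Ser58}, Zarhin's trick \cite{Zar74}, and the link between numerical semigroups and linear systems on weighted complete intersections, as in \cite{PST}.

The new ingredients are the two lemmas in \S\ref{ss:lemmas} and the example in \S\ref{ss:wci}. The lemmas show that an ample line bundle can fail to descend to a finite quotient, and then reappear on a smooth fibration over that quotient. In the example, removing the odd powers of a single line bundle lowers the Fujita number from an arbitrarily large value to one.

\subsection{Main Theorems}

All varieties are connected and defined over $\CC$.

\begin{theorem}\label{thm:main}
Let $k\geq4$ be an even integer. There are smooth fibrations $\pi:X\to Y$ of smooth projective varieties with
\[
f_Y=1\qquad\text{and}\qquad f_X=k
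\]
of each of the following three kinds.
\begin{enumerate}
\item The canonical bundles of $X$ and $Y$ are numerically trivial, the fibres are abelian surfaces, and $f_\pi=1$.
\item The canonical bundles of $X$, of $Y$, and of the fibres are ample, and $f_\pi=1$.
\item One has $X=\PP_Y(\calE)$ for a vector bundle $\calE$ of rank two, so that $f_\pi=2$. Here $Y$ can be the base in either (i) or (ii).
\end{enumerate}
\end{theorem}

The second theorem gives examples in which $f_X$ is close to $\dim X$, and examples of small dimension.

\begin{theorem}\label{thm:second}
There are smooth fibrations $\pi:X\to Y$ of smooth projective varieties with $f_\pi=f_Y=1$ of each of the following three kinds.
\begin{enumerate}
\item One has $f_X=k$ and $\dim X=k+3$, for any prescribed integer $k\geq2$.
\item The variety $X$ is a product of two abelian surfaces, $\pi$ is a projection, and $f_X=2$.
\item The variety $X$ is a fivefold with numerically trivial canonical bundle, $\pi$ is its Albanese morphism, and $f_X\geq2$.
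\end{enumerate}
\end{theorem}

\begin{remark}
By Theorem~\ref{thm:second}(i), the hypothesis $f_\pi=f_Y=1$ cannot improve Fujita's bound $\dim X+1$ by more than four. We do not decide whether the conjectured inequality holds when $X$ is a threefold or when $Y$ is a curve.
\end{remark}

\subsection{Notation and preliminaries}

We collect here the results that we quote from the literature. We write $\calL\boxtimes\calM$ for an external tensor product. It is globally generated if and only if both factors are.

\begin{proposition}\label{prop:known}
The following statements hold.
\begin{enumerate}
\item Let $W$ and $B$ be smooth projective varieties such that $\Pic^0(W)$ and $\Pic^0(B)$ have no common nonzero isogeny factor. Then $\boxtimes$ is an isomorphism $\Pic(W)\times\Pic(B)\to\Pic(W\times B)$.
\item Let $S$ be a smooth projective surface on which all intersection numbers of divisors are divisible by $10$. Then $f_S=1$.
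\item Let $V\subset\PP(w_0,\dots,w_N)$ be defined by a regular sequence of weighted homogeneous polynomials of degrees $d_1,\dots,d_s$. Suppose that $\dim V\geq3$ and that $\CC^*$ acts freely on the punctured affine cone over $V$. Then $\calO_V(1)$ is ample and generates $\Pic(V)$, every section of $\calO_V(j)$ is the restriction of a weighted homogeneous polynomial of degree $j$, and
\[
\omega_V\cong\calO_V\Bigl(\sum d_i-\sum w_i\Bigr).
\]
\end{enumerate}
\end{proposition}

\begin{proof}
For (i), see \cite[Proposition 2.7]{CKMS1}. Part (ii) is a case of \cite[Proposition 2.2]{CKMS1}. Indeed, an ample divisor $L$ has $L^2\geq10$, so by Reider's theorem \cite{Rei88} a base point of $K_S+L$ would give a divisor $D$ with $L\cdot D-D^2=1$. Part (iii) is due to Mori \cite[Proposition 3.3 and Theorem 3.7]{Mor75}.
\end{proof}

From now on, $r\geq2$ is an integer and $G=(\ZZ/r)^2$, with fixed generators $\sigma$ and $\tau$.

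\begin{definition}
A \textbf{$G$-variety} is a smooth projective variety $W$ with an action of $G$. A line bundle $\calL$ on $W$ is \textbf{invariant} if $g^*\calL\cong\calL$ for all $g\in G$. It is \textbf{linearizable} if the action of $G$ lifts to a fibrewise linear action on $\calL$.

If $\calL$ is invariant, choose fibrewise linear lifts $\tilde\sigma$ and $\tilde\tau$ of the generators. Then $\tilde\sigma\tilde\tau\tilde\sigma^{-1}\tilde\tau^{-1}$ covers the identity of $W$, so it is multiplication by a scalar. We call this scalar the \textbf{commutator} of $\calL$ and denote it by $c(\calL)$.
\end{definition}

\begin{proposition}\label{prop:commutator}
The commutator does not depend on the lifts, is an $r$th root of unity, and is multiplicative under $\otimes$ and $\boxtimes$. An invariant line bundle $\calL$ is linearizable if and only if $c(\calL)=1$. If $G$ acts freely on $W$, this is also equivalent to $\calL$ being pulled back from $W/G$.
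\end{proposition}

\begin{proof}
Lifts are unique up to scalars, and they can be tensored. This gives independence and multiplicativity. Since $\tilde\sigma^r$ is a scalar, it commutes with $\tilde\tau$, and so $c(\calL)^r=1$. We may rescale the lifts so that $\tilde\sigma^r=\tilde\tau^r=1$. They then define an action of $G$ exactly when they commute. The last assertion is \'etale descent.
\end{proof}

\begin{definition}\label{def:surface}
A \textbf{generic $(1,5)$-surface} is an abelian surface $A=\CC^2/\Lambda$ with an ample line bundle $\calM$ of type $(1,5)$ whose class generates $\NS(A)$. We write $E$ for the alternating form of $\calM$ on $\Lambda$. We fix a basis $\lambda_1,\lambda_2,\mu_1,\mu_2$ of $\Lambda$ with
\[
E(\lambda_1,\mu_1)=1,\qquad E(\lambda_2,\mu_2)=5,
\]
and with all other pairs of basis vectors orthogonal.
\end{definition}

\begin{proposition}\label{prop:abelian}
There are two generic $(1,5)$-surfaces which are not isogenous. Every generic $(1,5)$-surface $A$ has the following properties.
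\begin{enumerate}
\item It is simple and satisfies $f_A=1$.
\item Suppose that $\sigma$ and $\tau$ act on $A$ as translations by $v,w\in\frac1r\Lambda$. A line bundle $\calL$ of class $j[\calM]$ is invariant if and only if $jE(v,\Lambda)$ and $jE(w,\Lambda)$ are contained in $\ZZ$. In that case
\[
c(\calL)=\exp\bigl(\pm2\pi\sqrt{-1}\,jE(v,w)\bigr),
\]
where the sign depends only on conventions.
\end{enumerate}
\end{proposition}

\begin{proof}
A very general abelian surface with a polarization of type $(1,5)$ has Picard number one, and the polarization is primitive. This gives uncountably many isomorphism classes, whereas isogeny classes are countable. An abelian surface of Picard number one is simple. Since $(\calM^2)=10$, Proposition~\ref{prop:known}(ii) gives $f_A=1$. For (ii), see \cite[\S2.4 and Proposition 6.3.1]{BL}.
\end{proof}

\section{Proof of Main Theorems}

The group $G$ always acts diagonally on a product of $G$-varieties.

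\begin{definition}
For a $G$-variety $W$, let $f^G_W$ be the least integer $m_0\geq1$ such that $\omega_W\otimes\calL^{\otimes m}$ is globally generated for every \emph{linearizable} ample line bundle $\calL$ and every $m\geq m_0$.

A $G$-variety $B$ is \textbf{admissible} if $G$ acts freely on it and every invariant ample line bundle $\calL$ on $B$ satisfies two conditions:
\begin{itemize}
\item $\calL$ is linearizable,
\item the restriction map $H^0(B,\omega_B\otimes\calL)\to H^0(O,(\omega_B\otimes\calL)|_O)$ is surjective for every $G$-orbit $O\subset B$.
\end{itemize}
\end{definition}

\subsection{Two Lemmas}\label{ss:lemmas}

\begin{lemma}\label{lem:quotient}
Let $W$ be a $G$-variety and let $B$ be an admissible $G$-variety. Suppose that $\Pic^0(W)$ and $\Pic^0(B)$ have no common nonzero isogeny factor. Then $Z:=(W\times B)/G$ is a smooth projective variety with
\[
f_Z=f^G_W.
\]
\end{lemma}

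\begin{proof}
The action on $W\times B$ is free. Hence $Z$ is smooth and projective, and the quotient map $\rho:W\times B\to Z$ is \'etale.

Let $\calL$ be an ample line bundle on $Z$. By Proposition~\ref{prop:known}(i), we can write
\[
\rho^*\calL\cong\calL_W\boxtimes\calL_B.
\]
Both factors are ample. They are invariant because the decomposition is unique. We have $c(\calL_W)c(\calL_B)=1$ by Proposition~\ref{prop:commutator}, and $c(\calL_B)=1$ by admissibility. So $\calL_W$ is linearizable. Conversely, every linearizable ample line bundle on $W$ occurs as some $\calL_W$. Indeed, its external product with the pullback of an ample line bundle from $B/G$ descends to an ample line bundle on $Z$.

Now fix $m\geq1$ and set
\[
\calN:=\omega_Z\otimes\calL^{\otimes m},\qquad
\calN_W:=\omega_W\otimes\calL_W^{\otimes m},\qquad
\calN_B:=\omega_B\otimes\calL_B^{\otimes m}.
\]
Then $\rho^*\calN\cong\calN_W\boxtimes\calN_B$. It remains to show that $\calN$ is globally generated if and only if $\calN_W$ is.

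If $\calN$ is globally generated, then so is $\rho^*\calN$, and hence so is $\calN_W$. Suppose conversely that $\calN_W$ is globally generated, and let $(w,p)\in W\times B$. Choose $s\in H^0(W,\calN_W)$ with $s(w)\neq0$. By admissibility, there is $t\in H^0(B,\calN_B)$ with $t(p)\neq0$ and $t(gp)=0$ for all $g\neq1$. Using the natural linearization of $\rho^*\calN$, form the section
\[
\sum_{g\in G}g^*(s\boxtimes t).
\]
It is $G$-invariant, so it comes from a section of $\calN$. At $(w,p)$, the term with $g=1$ is nonzero and all the other terms vanish. Thus $\rho(w,p)$ is not a base point of $\calN$.
\end{proof}

\begin{lemma}\label{lem:fibration}
Let $V$, $F$, and $B$ be $G$-varieties with the following properties.
\begin{enumerate}
\item One has $\Pic(V)\cong\ZZ$ and $f_F\leq f_V$.
\item There is an invariant ample line bundle $\calH$ on $F$ such that $c(\calH)$ is a primitive $r$th root of unity.
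\item The variety $B$ is admissible, and $\Pic^0(F)$ and $\Pic^0(B)$ have no common nonzero isogeny factor.
\end{enumerate}
Then the projection
\[
\pi:X:=(V\times F\times B)/G\longrightarrow Y:=(V\times B)/G
\]
is a smooth fibration with all fibres isomorphic to $F$, and
\[
f_\pi=f_F,\qquad f_Y=f^G_V,\qquad f_X=f_V.
\]
\end{lemma}

\begin{proof}
The base change of $\pi$ along the \'etale cover $V\times B\to Y$ is the projection $V\times F\times B\to V\times B$. So $\pi$ is a smooth fibration with fibre $F$. Since $\Pic^0(V)=0$, Lemma~\ref{lem:quotient} applies to $W=V$ and to $W=V\times F$. It gives $f_Y=f^G_V$ and $f_X=f^G_{V\times F}$.

Every ample line bundle on $V\times F$ is an external product of ample line bundles. Therefore
\[
f^G_{V\times F}\leq\max\{f_V,f_F\}=f_V.
\]
For the reverse inequality, let $\calL$ be any ample line bundle on $V$. It is invariant, because automorphisms preserve the ample generator of $\Pic(V)$. By (ii), there is $j\geq1$ with $c(\calL)c(\calH)^j=1$. Then $\calL\boxtimes\calH^{\otimes j}$ is ample and linearizable. For $m\geq f^G_{V\times F}$, the line bundle
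\[
(\omega_V\otimes\calL^{\otimes m})\boxtimes(\omega_F\otimes\calH^{\otimes jm})
\]
is therefore globally generated, and so is its first factor. Hence $f_V\leq f^G_{V\times F}$.
\end{proof}

\subsection{A Weighted Complete Intersection}\label{ss:wci}

\begin{proposition}\label{prop:wci}
Let $r=2$ and let $k\geq4$ be even. There is a $G$-variety $V$ with
\[
\Pic(V)\cong\ZZ,\qquad f_V=k,\qquad f^G_V=1.
\]
It can be chosen with $\omega_V$ trivial, and it can also be chosen with $\omega_V$ ample.
\end{proposition}

\begin{proof}
Fix an odd integer $a\geq3$, an integer $b\in\{2,4\}$, and an integer $e\geq2$. Consider the weighted projective space with coordinates
\[
u_1,v_1,\dots,u_e,v_e\ \text{ of weight }1,\qquad u_0,v_0\ \text{ of weight }a,\qquad z\ \text{ of weight }b.
\]
Put $\xi_0:=u_0^2$ and $\eta_0:=v_0^2$. For $1\leq i\leq e$, put $\xi_i:=u_i^{2a}$ and $\eta_i:=v_i^{2a}$. All these monomials have degree $2a$. Let $V$ be defined by the polynomials
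\[
P:=\sum_{i=0}^e(i+1)(\xi_i-\eta_i),\qquad
Q:=z^a+\sum_{i=0}^e\bigl(\xi_i^{b/2}+\eta_i^{b/2}\bigr),
\]
which have degrees $2a$ and $ab$.

\smallskip
\noindent\emph{Smoothness.}
Consider a nonzero solution of $P=Q=0$. Let $\theta_1,\dots,\theta_s$ be those of the $\xi_i$ and $\eta_i$ which do not vanish there, and let $\gamma_1,\dots,\gamma_s$ be their coefficients in $P$. The $\gamma_j$ are distinct nonzero integers. We have $s\geq1$, since otherwise $Q=0$ forces $z=0$ as well. Thus $dP\neq0$, and $P=0$ gives $s\geq2$.

Suppose that $dQ=t\,dP$ at this point for some $t\in\CC$. Comparing partial derivatives gives
\[
\tfrac b2\,\theta_j^{\,b/2-1}=t\gamma_j\qquad(1\leq j\leq s).
\]
In particular $t\neq0$. If $b=2$, then all the $\gamma_j$ are equal, a contradiction. If $b=4$, then $0=P=\frac t2\sum_j\gamma_j^2$, again a contradiction. So the punctured affine cone over $V$ is smooth of codimension two, and $P,Q$ is a regular sequence.

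Let $\Sigma\subset V$ be the locus where all coordinates of weight one vanish. It is given by
\begin{equation}\label{eq:sigma}
u_0^2=v_0^2,\qquad z^a=-2u_0^b.
\end{equation}
Thus $\Sigma$ is nonempty, and $u_0$ and $z$ are nonzero at each of its points. Since $\gcd(a,b)=1$, the group $\CC^*$ acts freely on the whole punctured cone. Hence $V$ is smooth of dimension $2e\geq4$. By Proposition~\ref{prop:known}(iii), it is connected, and
\begin{equation}\label{eq:canonical}
\Pic(V)=\ZZ[\calO_V(1)],\qquad\omega_V\cong\calO_V(ab-b-2e).
\end{equation}

\smallskip
\noindent\emph{Global generation.}
Let $\langle a,b\rangle:=\{pa+qb: p,q\in\ZZ_{\geq0}\}$. We claim that
\begin{equation}\label{eq:semigroup}
\calO_V(j)\text{ is globally generated}\iff j\in\langle a,b\rangle.
\end{equation}
This is clear for $j\leq0$, so let $j>0$. If $j=pa+qb$, then $u_0^pz^q$ vanishes nowhere on $\Sigma$ by \eqref{eq:sigma}. The $j$th powers of the coordinates of weight one have no common zero outside $\Sigma$. If $j\notin\langle a,b\rangle$, then every monomial of degree $j$ contains a coordinate of weight one. In that case every section of $\calO_V(j)$ vanishes on $\Sigma$. This proves the claim.

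\smallskip
\noindent\emph{The group action.}
Define two involutions of the affine cone which fix $z$ and act for $0\leq i\leq e$ by
\begin{equation}\label{eq:action}
\sigma:(u_i,v_i)\mapsto(v_i,u_i),\qquad\tau:(u_i,v_i)\mapsto(u_i,-v_i).
\end{equation}
They preserve the cone because they fix $Q$ and send $P$ to $\pm P$. Their commutator negates every $u_i$ and $v_i$ and fixes $z$. As $a$ is odd and $b$ is even, this is the action of $-1\in\CC^*$. So \eqref{eq:action} defines an action of $G$ on $V$, with
\[
c(\calO_V(j))=(-1)^j.
\]
The linearizable ample line bundles are therefore the $\calO_V(j)$ with $j$ positive and even.

\smallskip
\noindent\emph{Trivial canonical bundle.}
Take $(a,b,e)=(k+1,2,k)$. Then $\omega_V\cong\calO_V$ by \eqref{eq:canonical}. The largest integer outside $\langle k+1,2\rangle$ is $k-1$, so \eqref{eq:semigroup} gives $f_V=k$. Every positive even integer lies in this semigroup, so $f^G_V=1$.

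\smallskip
\noindent\emph{Ample canonical bundle.}
Take $(a,b,e)=(k-1,4,k-1)$. Then $\omega_V\cong\calO_V(2a-4)$ is ample. The largest integer outside $\langle a,4\rangle$ is
\[
3a-4=(2a-4)+(k-1),
\]
so \eqref{eq:semigroup} gives $f_V=k$. The semigroup $\langle a,4\rangle$ contains $2\langle a,2\rangle$, and hence every even integer which is at least $2a-2$. In particular, it contains $2a-4+mj$ whenever $m\geq1$ and $j$ is positive and even. So $f^G_V=1$.
\end{proof}

\subsection{Auxiliary Varieties}

\begin{proposition}\label{prop:auxiliary}
There are $G$-varieties $F$ and $B$ which satisfy $f_F=1$ and conditions (ii) and (iii) of Lemma~\ref{lem:fibration}, in each of the following cases.
\begin{enumerate}
\item The integer $r\geq2$ is arbitrary, and $F$ and $B$ are abelian surfaces.
\item One has $r=2$, and $\omega_F$ and $\omega_B$ are ample.
\end{enumerate}
\end{proposition}

\begin{proof}
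For (i), let $F$ and $B$ be generic $(1,5)$-surfaces which are not isogenous. They are simple, so their Picard varieties have no common nonzero isogeny factor. Also $f_F=1$. We use the notation of Definition~\ref{def:surface} on each surface and apply Proposition~\ref{prop:abelian}(ii).

On $F$, let $\sigma$ and $\tau$ be the translations by $\lambda_1/r$ and $\mu_1/r$. Then $\calH:=\calM^{\otimes r}$ is invariant. Its commutator is a primitive $r$th root of unity, since $rE(\lambda_1/r,\mu_1/r)=1/r$.

On $B$, let $\sigma$ and $\tau$ be the translations by $\lambda_1/r$ and $\lambda_2/r$. This action is free. A line bundle of class $j[\calM]$ is invariant if and only if $r$ divides $j$. It is then linearizable, since $E(\lambda_1,\lambda_2)=0$.

Let $\beta:B\to B/G$ be the quotient isogeny, which has degree $r^2$. Any two divisor classes on $B/G$ pull back to classes of the form $rj[\calM]$ and $rj'[\calM]$, so their intersection number is $10jj'$. By Proposition~\ref{prop:known}(ii), every ample line bundle on $B/G$ is globally generated. Now let $\calL=\beta^*\overline{\calL}$ be an invariant ample line bundle on $B$. Since $G$ is abelian, $\beta_*\calO_B$ is a direct sum of torsion line bundles. Thus $\beta_*\calL\cong\overline{\calL}\otimes\beta_*\calO_B$ is a direct sum of ample line bundles, and so it is globally generated. Its fibre at the image of an orbit $O$ is $H^0(O,\calL|_O)$. As $\omega_B$ is trivial, this proves that $B$ is admissible.

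For (ii), let $F\subset\PP^5$ be the smooth hypersurface
\[
\sum_{i=1}^3(u_i^8+v_i^8)=0,
\]
with $G$ acting by the formulas in \eqref{eq:action}. The Lefschetz theorem gives $\Pic(F)=\ZZ[\calO_F(1)]$. Since $\omega_F\cong\calO_F(2)$, we have $f_F=1$. The line bundle $\calH:=\calO_F(1)$ has commutator $-1$.

For $B$ we use the Godeaux--Serre construction. Let $G$ act diagonally on the coordinates $x_0,\dots,x_7$ of $\PP^7$, with each of its four characters occurring twice. The fixed locus of each $g\neq1$ is a union of two linear spaces of dimension three. The invariant quartics $x_0^4,\dots,x_7^4$ span a linear system without base points. Four general members therefore meet in a smooth connected threefold $B$ which avoids all these fixed loci. So $G$ acts freely on $B$. The Lefschetz theorem gives $\Pic(B)=\ZZ[\calO_B(1)]$, and $\calO_B(1)$ is linearizable. Finally, $\omega_B\cong\calO_B(8)$, and forms of any degree at least three separate four distinct points. Hence $B$ is admissible. Both $\Pic^0(F)$ and $\Pic^0(B)$ are zero.
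\end{proof}

\subsection{Proof of the Theorems}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $r=2$. For (i), take $V$ with trivial canonical bundle from Proposition~\ref{prop:wci}, and take $F$ and $B$ from Proposition~\ref{prop:auxiliary}(i). For (ii), take $V$ with ample canonical bundle, and take $F$ and $B$ from Proposition~\ref{prop:auxiliary}(ii). In both cases, Lemma~\ref{lem:fibration} gives a smooth fibration $\pi:X\to Y$ with fibre $F$ and
\[
f_\pi=f_F=1,\qquad f_Y=f^G_V=1,\qquad f_X=f_V=k.
\]
The varieties $X$ and $Y$ have finite \'etale covers $V\times F\times B$ and $V\times B$. Their canonical bundles are therefore numerically trivial in case (i) and ample in case (ii).

For (iii), keep either choice of $V$ and $B$, and hence of $Y$. Replace $F$ by $\PP^1$, with $G$ acting on the two coordinates as in \eqref{eq:action}. Then $c(\calO_{\PP^1}(1))=-1$ and $f_{\PP^1}=2\leq k$. Lemma~\ref{lem:fibration} gives a smooth fibration $\pi:X\to Y$ with fibre $\PP^1$, $f_Y=1$, and $f_X=k$. The line bundle $\calO_V(1)\boxtimes\calO_{\PP^1}(1)\boxtimes\calO_B$ has commutator one. It descends to a line bundle $\calN$ on $X$ of degree one on each fibre. Hence $\calE:=\pi_*\calN$ is a vector bundle of rank two and $X\cong\PP_Y(\calE)$.
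\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:second}]
Let $\zeta$ be a primitive $r$th root of unity. On $\PP^{r-1}$, with coordinates $x_i$ indexed by $i\in\ZZ/r$, the substitutions
\begin{equation}\label{eq:heisenberg}
\sigma:x_i\mapsto x_{i+1},\qquad\tau:x_i\mapsto\zeta^ix_i
\end{equation}
define an action of $G$ with $c(\calO(1))=\zeta^{\pm1}$. By varying $\zeta$, we can make this commutator any primitive $r$th root of unity.

For (i), take $r=k$ and $V=\PP^{k-1}$ with this action. Then $f_V=k$. The linearizable ample line bundles are the $\calO(jk)$ with $j\geq1$, and $\omega_V\cong\calO(-k)$. So $f^G_V=1$. Now apply Lemma~\ref{lem:fibration} with the abelian surfaces of Proposition~\ref{prop:auxiliary}(i). The total space has dimension $(k-1)+2+2=k+3$.

For (ii) and (iii), take $r=5$. Let $(A,\calM)$ be a generic $(1,5)$-surface, and let $\sigma$ and $\tau$ be the translations by $\lambda_2/5$ and $\mu_2/5$. We regard $G$ as a subgroup of $A$ and set $Y:=A/G$. By Proposition~\ref{prop:abelian}(ii), the line bundle $\calM$ is invariant and $\varepsilon:=c(\calM)$ is a primitive fifth root of unity. Moreover, a line bundle of class $j[\calM]$ descends to $Y$ only if $5$ divides $j$. Since $A\to Y$ has degree $25$, all intersection numbers on $Y$ are divisible by $10$. Thus $f_Y=1$.

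To prove (ii), we use a form of Zarhin's trick. Let $g\in G$ act on $A\times A$ as translation by $(g,2g)$. For this free action,
\[
c(\calM\boxtimes\calM)=\varepsilon\cdot\varepsilon^4=1.
\]
So $\calM\boxtimes\calM$ descends to an ample line bundle $\calL$ on the abelian fourfold $X:=(A\times A)/G$, and
\[
h^0(X,\calL)=\chi(X,\calL)=\frac{5\cdot5}{25}=1.
\]
Hence $\calL$ is not globally generated. By Lefschetz's theorem on abelian varieties, $f_X=2$. The automorphism $(p,q)\mapsto(p,q-2p)$ of $A\times A$ induces an isomorphism $X\cong Y\times A$. The projection $\pi:X\to Y$ has $f_\pi=f_A=1$.

To prove (iii), let $F\subset\PP^4$ be the Fermat quintic. It has trivial canonical bundle and Picard group $\ZZ[\calO_F(1)]$, so $f_F=1$. Let $G$ act on $F$ by \eqref{eq:heisenberg}, with $\zeta$ chosen so that $c(\calO_F(1))=\varepsilon^{-1}$. Then
\[
\pi:X:=(F\times A)/G\longrightarrow Y
\]
is a smooth fibration with fibre $F$, and $\omega_X$ is numerically trivial. Since $H^1(F,\calO_F)=0$, every morphism from $X$ to an abelian variety contracts the fibres of $\pi$. So $\pi$ is the Albanese morphism. The line bundle $\calO_F(1)\boxtimes\calM$ has commutator one and descends to an ample line bundle $\calL$ on $X$. By Kodaira vanishing, $h^0(X,\calL)=\chi(X,\calL)=5\cdot5/25=1$. Thus $\calL$ is not globally generated. As $\calL\otimes\omega_X^{-1}$ is ample, we conclude that $f_X\geq2$.
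\end{proof}

\begin{remark}
The convex Fujita number $\Fu(X)$ of \cite{CKMS1} is the least $s_0\geq0$ such that $\omega_X\otimes\calL_1\otimes\dots\otimes\calL_s$ is globally generated for all $s\geq s_0$ and all ample $\calL_i$. One has $\Fu(X)\leq1$ when $f_X=1$, and $\Fu(X)\geq f_X$ otherwise. So Theorem~\ref{thm:main} also rules out any bound for the convex Fujita number of the total space in terms of those of the base and the fibres. In Theorem~\ref{thm:second}(ii), both factors have convex Fujita number zero and the product does not. The hypothesis on isogeny factors in the product formula of \cite[Proposition 2.7]{CKMS1} therefore cannot be dropped.
\end{remark}

\end{document}
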